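\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Optimality of Full Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catonini and Stepanov (2022) give a condition on the utility functions of a
sender and a receiver under which no disclosure policy does better than
revealing the state. This note proves their theorem in a few lines, with no
additional assumption. The proof adds a constant multiple of the receiver's
marginal utility to the sender's payoff and checks the sign of one derivative.
It treats all posteriors alike, and it uses no splitting of messages, no
approximation, and no existence or duality theorem.
\end{abstract}

\section{Introduction}

When should a sender who can commit to a disclosure policy, as in Rayo and
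Segal (2010) and Kamenica and Gentzkow (2011), reveal everything she knows?
Catonini and Stepanov (2022, henceforth CS) give an answer in terms of the
ratio between the sender's marginal utility and the curvature of the receiver's
utility. Their main theorem allows for a continuum of states and does not
require the receiver's action to be monotone in the state. This note gives a
direct proof of it.

\bigskip

The difficulty is that disclosure usually helps the sender in some states and
hurts her in others. A principal who reveals the productivity of effort gains
when her agent responds by working more and loses when he responds by working
less. These gains and losses have to be compared under every possible
posterior.

A change of accounting removes the need for this comparison. Fix a message, and
credit the principal with $q$ times the agent's marginal utility of effort.
Since the agent optimizes, the credit averages to zero, whether or not the
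state is then revealed. It only moves payoff across states. Under the condition
of CS, one can choose $q$ so that, credit included, the principal weakly gains
from disclosure in \emph{every} state.

\bigskip

The original proof has four steps. CS first treat posteriors with two states,
by a change of variables in two integrals. Next, under a strict version of
their condition, they improve on an arbitrary pooling message by splitting it
into three and passing to a limit along shrinking neighborhoods of two states.
They then rely on the existence of an optimal policy. Finally, they perturb the
sender's utility to dispense with strictness. None of these steps appears
below.

A second route starts from the result that full disclosure is optimal if the
sender prefers to split every two-state posterior. Kolotilin (2018) obtains it
by linear programming, under single crossing. Kolotilin, Corrao and Wolitzky
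(2022, 2025) show that any signal can be replaced by one that pools at most two
states at a time, which yields it as well. These papers assume more smoothness
than CS do, and the two-state computation of CS is still needed afterwards. The
proof below needs neither the reduction to two states nor that computation.

It does borrow from those papers. The multiplier on the receiver's first-order
condition, and the idea of fitting it between lower and upper bounds that come
from two groups of states, go back to Kolotilin (2018). Inequality
(\ref{support}) below is the dual constraint of Kolotilin, Corrao and Wolitzky,
with each state priced at its full-disclosure payoff, and they identify the
multiplier at disclosed states with the ratio used by CS. What this note adds
is the observation that the condition of CS supplies the multiplier directly,
and that with this multiplier held fixed the dual constraint follows from
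monotonicity.

\bigskip

Section \ref{model} recalls the model. Section \ref{condition} explains the
argument and states the theorem. Section \ref{cases} exhibits the multiplier in
some examples. The formal proofs are in the Appendix.

\section{Model\label{model}}

The setting is that of CS. The state $\omega\in\Omega$ has an arbitrary common
prior, the receiver (he) chooses an action $a\in A$, and $\Omega$ and $A$ are
compact intervals. His utility $U(\omega,a)$ is strictly concave and twice
differentiable in $a$, and for each $\omega$ there is an action
$a^{\ast}(\omega)\in A$ with $U_a(\omega,a^{\ast}(\omega))=0$. Hence
\begin{equation}
U_a(\omega,a)\text{ has the same sign as }a^{\ast}(\omega)-a. \label{sign}
\end{equation}
The utility $V(\omega,a)$ of the sender (she) is differentiable in $a$. Both
$U_a$ and $V_a$ are continuous in $\omega$.

The sender commits to an information structure, which draws a message $m$ given
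the state. As in CS, her expected utility is taken to be well defined under
every information structure. After $m$, the receiver takes the action $b=b(m)$
that solves his first-order condition\footnote{This is part of the model of CS.
To verify it, note that $U_a$ lies between the continuous functions
$U_a(\cdot,\max A)\leq 0$ and $U_a(\cdot,\min A)\geq 0$. So $U_a$ is bounded,
and one may differentiate under the expectation. The signs at the endpoints
force (\ref{foc}) even when $b$ is an endpoint.}
\begin{equation}
\E[U_a(\omega,b)\mid m]=0. \label{foc}
\end{equation}
The sender thus obtains $\E[V(\omega,b(m))]$. Under full disclosure she obtains
$\E[V(\omega,a^{\ast}(\omega))]$.

\section{Sufficient condition\label{condition}}

Take a message that induces action $b$. Revealing the state would move the
action from $b$ to $a^{\ast}(\omega)$. The aim is to find one number $q$ such
that, in every state, the adjusted payoff $V+qU_a$ weakly rises along the way.
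Its derivative in $a$ is $(-U_{aa})(h-q)$, where
\[
h(\omega,a):=\frac{V_a(\omega,a)}{-U_{aa}(\omega,a)}.
\]
So $q$ should lie above the values of $h$ met on the way down from $b$, and
below those met on the way up. On the way down, $a<b$ and $U_a<0$. On the way
up, $a>b$ and $U_a>0$. The condition of CS says that there is room for such a
number:\footnote{The condition presupposes $U_{aa}<0$ at the points it
compares, and CS treat this inequality as an assumption. The proof evaluates
$h$ at no other points.} for all $\omega_1,\omega_2,a_1,a_2$,
\begin{equation}
\left.
\begin{array}{c}
a_1<a_2\\
U_a(\omega_1,a_1)<0<U_a(\omega_2,a_2)
\end{array}
\right\}
\ \Longrightarrow\ h(\omega_1,a_1)\leq h(\omega_2,a_2). \label{CS}
\end{equation}

\begin{theorem}[CS, Theorem 1]\label{main}
If (\ref{CS}) holds, no information structure gives the sender a higher
expected utility than full disclosure.
\end{theorem}

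The proof uses the assumptions on $\Omega$ and the continuity in $\omega$ only
through (\ref{foc}). It therefore applies to any measurable state space on
which the expectations exist and (\ref{foc}) holds. It also never integrates
$V_a$ or $U_{aa}$, so these need not be continuous or integrable in $a$.

The strict statement, which CS establish on the way to their theorem, now comes
as a by-product.

\begin{corollary}\label{strict}
Suppose that (\ref{CS}) holds with a strict inequality in its conclusion. Then
any information structure under which $b(m)\neq a^{\ast}(\omega)$ with positive
probability is strictly worse for the sender than full disclosure.
\end{corollary}

\section{Special cases\label{cases}}

In the leading examples of CS, a suitable $q$ can be written down. This section
is only illustrative, and the proofs do not use it.

\subsection{Linear receiver}

Let $A=\Omega=[0,1]$ and $U_a=\omega-a$, so that $h=V_a$. If $V$ depends only
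on $a$ and is convex, take $q=V'(b)$. The adjusted payoff is then weakly higher
at $a^{\ast}(\omega)=\omega$ than at $b$ because
\[
V(\omega)\geq V(b)+V'(b)(\omega-b).
\]
Here the proof reduces to the tangent-line proof of Jensen's inequality.

If instead $V=-(\omega-a-\beta)^2$, as in Crawford and Sobel (1982), then
$h=2(\omega-a)-2\beta$ and $q=-2\beta$ works. The adjusted payoff is
$-(\omega-a)^2-\beta^2$, so the adjustment removes the conflict of interest
altogether.

\subsection{A principal-agent model}

Let states and efforts be positive, and let output be $\omega a^{\kappa}$ with
$\kappa\in(0,1)$. The agent bears the cost $a$ and receives a fixed share of
output. The agent and the principal have constant relative risk aversion
$\gamma$ and $\rho$, respectively. CS compute
\[
h=C\,(U_a+1)^{\frac{\gamma-\rho}{1-\gamma}}\,a^{\frac{1-\rho}{1-\gamma}}
\]
for a constant $C>0$. If $\rho\leq\gamma<1$ or $\rho\geq\gamma>1$, both
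exponents are nonnegative. Setting $U_a=0$ and $a=b$ then gives the multiplier
$q=C\,b^{(1-\rho)/(1-\gamma)}$.

\section{Conclusion}

The condition of CS provides, for each message, a price for the receiver's
marginal utility at which the sender weakly prefers disclosure state by state.
Since that marginal utility has mean zero, she also prefers disclosure in
expectation.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a message $m$, and let $b$ be the action it induces. By the law of iterated
expectations, it suffices to show that
\begin{equation}
\E[V(\omega,a^{\ast}(\omega))\mid m]\geq\E[V(\omega,b)\mid m]. \label{goal}
\end{equation}
Let
\[
S_-:=\{(\omega,a):a^{\ast}(\omega)<a<b\},\qquad
S_+:=\{(\omega,a):b<a<a^{\ast}(\omega)\}.
\]
If either set is empty, then $U_a(\cdot,b)$ does not take both signs, by
(\ref{sign}). By (\ref{foc}) it vanishes almost surely given $m$, so
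$a^{\ast}(\omega)=b$ almost surely and (\ref{goal}) is an equality.

Otherwise, by (\ref{sign}), any $(\omega_1,a_1)\in S_-$ and
$(\omega_2,a_2)\in S_+$ satisfy the premise of (\ref{CS}). Hence
$q:=\sup_{S_-}h$ is finite, $h\leq q$ on $S_-$, and $h\geq q$ on $S_+$. Thus
\[
\frac{\partial}{\partial a}\,(V+qU_a)=(-U_{aa})(h-q)
\]
is nonpositive on $S_-$ and nonnegative on $S_+$. So, in every state, $V+qU_a$
weakly increases as $a$ moves from $b$ to $a^{\ast}(\omega)$, where $U_a=0$.
That is,
\begin{equation}
V(\omega,a^{\ast}(\omega))\geq V(\omega,b)+q\,U_a(\omega,b)
\qquad\text{for all }\omega. \label{support}
\end{equation}
Taking expectations given $m$ and using (\ref{foc}) yields
(\ref{goal}).\footnote{Since $q$ does not appear in (\ref{goal}), it need not
be chosen measurably in $m$.}
\end{proof}

\begin{proof}[Proof of Corollary \ref{strict}]
Take a message after which $a^{\ast}(\omega)\neq b$ with positive probability.
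By (\ref{sign}) and (\ref{foc}), the events $a^{\ast}(\omega)<b$ and
$a^{\ast}(\omega)>b$ both have positive probability given $m$. By strictness,
$h$ cannot equal $q$ both at a point of $S_-$ and at a point of $S_+$. So the
derivative above is nonzero throughout one of the two sets, and
(\ref{support}) is strict on one of the two events. Hence (\ref{goal}) is
strict. By hypothesis, such messages have positive probability.
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em}
\item Catonini, E., and S. Stepanov (2022). ``On the Optimality of Full
Disclosure.'' arXiv:2202.07944.

\item Crawford, V. P., and J. Sobel (1982). ``Strategic Information
Transmission.'' \emph{Econometrica} 50(6), 1431--1451.

\item Kamenica, E., and M. Gentzkow (2011). ``Bayesian Persuasion.''
\emph{American Economic Review} 101(6), 2590--2615.

\item Kolotilin, A. (2018). ``Optimal Information Disclosure: A Linear
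Programming Approach.'' \emph{Theoretical Economics} 13(2), 607--635.

\item Kolotilin, A., R. Corrao, and A. Wolitzky (2022). ``Persuasion with
Non-Linear Preferences.'' arXiv:2206.09164.

\item Kolotilin, A., R. Corrao, and A. Wolitzky (2025). ``Persuasion and
Matching: Optimal Productive Transport.'' \emph{Journal of Political Economy}
133(4), 1334--1381.

\item Rayo, L., and I. Segal (2010). ``Optimal Information Disclosure.''
\emph{Journal of Political Economy} 118(5), 949--987.
\end{list}

\end{document}
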